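\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\L{\mathcal L}
\def\SS{\mathcal S}
\def\V{\mathcal V}

\begin{document}
\title{Upper bounds for the length of algebras of a given degree and of power-associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the length of an arbitrary unital algebra over an infinite field in terms of its dimension $n$ and its degree $d$, the largest dimension of a one-generated subalgebra. The cases $d=n$ and $d=2$ are the bounds $2^{n-2}$ and $F_{n-1}$ of Guterman and Kudryavtsev. For all $2\le d<n$ we show that the largest possible length is $2^{n-2-\Delta}$, where $\Delta$ equals $(n-d)/\sqrt{\log(1+\min\{d,n-d\})}$ up to absolute constant factors. We also prove that a power-associative algebra of dimension $n\ge5$ over any field has length at most $2F_{n-2}$, twice a Fibonacci number, and that this bound is attained.
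\end{abstract}

\section{Introduction}

Throughout the paper $\A$ is a unital algebra of finite dimension $n>2$ over a field $\F$. Associativity is not assumed, and subalgebras of $\A$ contain $1$. A {\em word} in a finite set $\SS\subset\A$ is a product of elements of $\SS$ with some arrangement of brackets. Its {\em length} is the number of factors, and $1$ is the word of length $0$. We write $\L_i=\L_i(\SS)$ for the span of the words of length at most $i$, so that $\L_i\L_j\subseteq\L_{i+j}$.

\begin{definition}
If $\SS$ generates $\A$, its {\em length} $l(\SS)$ is the least $i$ with $\L_i(\SS)=\A$. The {\em length} $l(\A)$ of the algebra is the maximum of $l(\SS)$ over all generating sets.
\end{definition}

\begin{definition}
Let $\F[x]$ be the subalgebra generated by $x\in\A$. The {\em degree} of $\A$ is $\deg\A=\max_{x\in\A}\dim\F[x]$. The algebra is {\em quadratic} if $\deg \A\le2$, and {\em power-associative} if every $\F[x]$ is associative.
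\end{definition}

The study of the length of associative algebras was stimulated by the work of Paz \cite{Paz} on matrix algebras. For an associative algebra, $\deg\A$ is the largest degree of a minimal polynomial, and Pappacena found that this invariant and the dimension together control the length.

\begin{theorem}[{\cite[Theorem 3.1]{Pap}}]
If $\A$ is associative and $\deg\A=d$, then $l(\A)<d\sqrt{\frac{2n}{d-1}+\frac14}+\frac d2-2$.
\end{theorem}

Without associativity the length can be exponential in $n$. Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers and let $\varphi=(1+\sqrt5)/2$. Guterman and Kudryavtsev proved the following.

\begin{theorem}[\cite{GK20}]\label{th_GK}
Every algebra satisfies $l(\A)\le2^{n-2}$. If $\A$ is locally complex, that is, $\F=\mathbb R$ and $\F[x]\cong\mathbb C$ for all $x\notin\mathbb R$, then $l(\A)\le F_{n-1}$. Both bounds are attained.
\end{theorem}

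They later extended the second bound to quadratic algebras \cite{GK21}. The corresponding Fibonacci bound for anticommutative algebras is due to Kaygorodov, Khrypchenko and Lopes \cite[Corollary 39]{KKL}. The values of the length below $2^{n-2}$ and the algebras of maximal length were studied in \cite{GKval}. Linear bounds are known for Lie, Malcev and Jordan algebras and some other classes defined by identities in several variables \cite{GKslow,GKsteady,GKjord}. As far as we know, no earlier bound for general algebras takes the degree into account when $d>2$, and no improvement of $2^{n-2}$ was known for the class of all power-associative algebras. We treat both questions.

Let $P_k$ be the number of partitions of $2^k$ into powers of two, so that $P_1,P_2,P_3,P_4,\ldots=2,4,10,36,\ldots$ For $2\le d\le n$ let $\kappa(n,d)$ be the least $k\ge1$ such that
\[P_k>\min\{d-1,\ (k+1)(n-d)\}.\]

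\begin{theorem}\label{th_A}
Let $\F$ be infinite, $2\le d\le n$ and $\deg\A\le d$. Then
\[l(\A)\le 2^{\,n-2-q}F_{q+1},\qquad\text{where } q=\left\lceil\frac{n-d}{\kappa(n,d)}\right\rceil.\]
\end{theorem}

For $d=n$ we have $q=0$, and for $d=2$ we have $\kappa(n,d)=1$ and $q=n-2$. Thus the two bounds of Theorem \ref{th_GK} are the extreme cases of Theorem \ref{th_A}. The next result shows that the exponent saved in Theorem \ref{th_A} has the right order of magnitude for all $n$ and $d$. Let $\Lambda(n,d)$ be the largest length of an $n$-dimensional $\F$-algebra of degree at most $d$.

\begin{theorem}\label{th_B}
Let $\F$ be infinite and $2\le d<n$. Put $\mu=\min\{d,n-d\}$ and write $\Lambda(n,d)=2^{n-2-\Delta}$. There are absolute constants $c_1,c_2>0$ such that
\[c_1\frac{n-d}{\sqrt{\log_2(\mu+1)}}\le\Delta\le c_2\frac{n-d}{\sqrt{\log_2(\mu+1)}}.\]
Moreover, as $\mu\to\infty$, uniformly in $n$, $d$ and $\F$,
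\begin{equation}\label{eq_as}
\log_2\frac2\varphi-o(1)\le\frac{\Delta\sqrt{2\log_2\mu}}{n-d}\le3+o(1).
\end{equation}
\end{theorem}

We do not determine the exact constant in \eqref{eq_as}. The theorem shows that bounded degree does not imply Fibonacci growth: the base of the exponential growth of $\Lambda(n,d)$ in $n$ tends to $2$ as $d\to\infty$, and its distance from $2$ is of order $1/\sqrt{\log d}$. In contrast, Fibonacci growth persists for power-associative algebras of any degree, and here our bound is exact.

\begin{theorem}\label{th_C}
Let $\F$ be any field and $n\ge5$. If $\A$ is power-associative, or if $\deg\A\le3$, then $l(\A)\le2F_{n-2}$. The bound is attained in both classes for every $n\ge5$.
\end{theorem}

Quadratic algebras, and in particular locally complex ones, are power-associative. So the passage to the whole class of power-associative algebras costs only the factor $2F_{n-2}/F_{n-1}\le4/3$.

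Our starting point is the method of characteristic sequences of \cite{GK20} and its link with addition chains, which was pointed out there. In \cite{GK20} the Fibonacci bound follows from the absence of doubling steps in the chain. We allow doublings and estimate their effect on the one-generated subalgebras.

Section 2 collects the facts we need on characteristic sequences. Section 3 studies the subalgebra generated by a generic element. Theorems \ref{th_A} and \ref{th_B} are proved in Section 4. Sections 5 and 6 deal with power-associative algebras and contain the proof of Theorem \ref{th_C}.

\section{Properties of characteristic sequences}

Fix a generating set $\SS$. Following \cite{GK20}, its {\em characteristic sequence} is the non-decreasing sequence $(m_0,\ldots,m_{n-1})$ in which $m_0=0$ and each $i\ge1$ occurs $\dim\L_i-\dim\L_{i-1}$ times. Clearly $m_1=1$ and $m_{n-1}=l(\SS)$. The first lemma is essentially known, see \cite[Section 3]{GK20} and \cite[Section 5]{GKval}.

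\begin{lemma}\label{lem_basis}
There is a basis $e_0=1,e_1,\ldots,e_{n-1}$ of $\A$ such that $\L_c=\langle e_h: m_h\le c\rangle$ for all $c$, and every $e_h$ with $m_h\ge2$ equals $e_ie_j$ for some $0<i,j<h$ with $m_i+m_j=m_h$.
\end{lemma}
\begin{proof}
Extend $1$ to a basis of $\L_1$. Let $c\ge2$ and suppose that the basis of $\L_{c-1}$ has been chosen. A word of length $c$ is a product of two shorter words. Expanding both factors, we see that $\L_c$ is spanned by $\L_{c-1}$ and the products $e_ie_j$ with $i,j>0$ and $m_i+m_j=c$. Choose the new basis vectors among these products.
\end{proof}

We fix such a basis. The lemma gives $m_h\le2m_{h-1}$ for $h\ge2$, and hence $l(\SS)\le2^{n-2}$. Note also that either $m_2=1$, or $\L_1=\langle1,e_1\rangle$ and $\A=\F[e_1]$.

\begin{definition}
An index $h$, $2\le h\le n-1$, is a {\em doubling} if $m_h>m_{h-1}+m_{h-2}$.
\end{definition}

\begin{lemma}\label{lem_doub}
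Let $h$ be a doubling. Then $(h-1,h-1)$ is the only pair $(i,j)$ of positive indices with $m_i+m_j=m_h$. Moreover, $e_h=e_{h-1}^2$, $m_h=2m_{h-1}$, and each of the values $m_{h-1}$, $m_h$ occurs once in the characteristic sequence.
\end{lemma}
\begin{proof}
Such a pair exists by Lemma \ref{lem_basis}, and it satisfies $i,j<h$. If $i\le h-2$ or $j\le h-2$, then $m_i+m_j\le m_{h-1}+m_{h-2}<m_h$. So $i=j=h-1$. Consequently every basis vector $e_r$ with $m_r=m_h$ equals $e_{h-1}^2$, and there is only one such vector. Finally, $2m_{h-1}>m_{h-1}+m_{h-2}$ gives $m_{h-2}<m_{h-1}<m_h$.
\end{proof}

The following is a variant of a classical estimate for addition chains \cite[Section 4.6.3, Theorem A]{Knuth}.

\begin{lemma}\label{lem_chain}
Suppose that $m_2=1$ and that exactly $g$ of the indices $2,\ldots,n-1$ are not doublings. Then $l(\SS)\le2^{n-2-g}F_{g+1}$.
\end{lemma}
\begin{proof}
Let $r$ of the indices $2,\ldots,h$ be doublings and let $f$ of them be non-doublings. We show by induction on $h\ge2$ that
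\[m_h\le2^rF_{f+1},\qquad m_{h-1}+m_h\le2^rF_{f+2}.\]

The base. For $h=2$ we have $r=0$ and $f=1$, and both relations are equalities.

The step. If $h+1$ is not a doubling, then $m_{h+1}\le2^rF_{f+2}$ and $m_h+m_{h+1}\le2^rF_{f+3}$. If it is a doubling, then $m_{h+1}\le2^{r+1}F_{f+1}$ and $m_h+m_{h+1}=3m_h\le2^{r+1}F_{f+2}$, because $3F_{f+1}\le2F_{f+2}$ for $f\ge1$.
\end{proof}

We shall also need the order of growth of $P_k$. Much finer asymptotics go back to Mahler \cite{Mah}.

\begin{lemma}\label{lem_part}
For $k\ge1$ we have $k^{-k}2^{k(k-1)/2}\le P_k\le2^{k(k+1)/2}$. In particular, $\log_2P_k\sim k^2/2$.
\end{lemma}
\begin{proof}
The number $P_k$ counts the tuples $(a_1,\ldots,a_k)$ of non-negative integers with $\sum a_i2^i\le2^k$, the remaining parts being equal to $1$. The inequalities $a_i\le2^{k-i}$ are necessary for this, and the inequalities $a_i\le2^{k-i}/k$ are sufficient.
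\end{proof}

\section{The generic element and its basic properties}

In this section $\F$ is infinite and $\deg\A\le d<n$. In particular $m_2=1$.

Write $e_ie_j=\sum_hc_{ij}^he_h$, where only the indices with $m_h\le m_i+m_j$ contribute. Let $\K=\F(t_1,\ldots,t_{n-1})$ with independent variables $t_i$. Let $\G$ be the non-unital $\K$-algebra with basis $e_1,\ldots,e_{n-1}$ and multiplication
\[e_i\cdot e_j=\sum_{h:\ m_h=m_i+m_j}c_{ij}^he_h.\]
This is the positive part of the associated graded algebra, with extended scalars. The $h$-th coordinate of $v\in\G$ is denoted by $v_h$. Put $x=\sum t_he_h\in\G$. In this section a {\em word} means a word of positive length in $x$, evaluated in $\G$. Let $\B$ be the $\K$-span of all words.

\begin{lemma}\label{lem_degen}
$\dim_\K\B\le d-1$.
\end{lemma}
\begin{proof}
For $\varepsilon\in\F$ let $\A_\varepsilon$ be the algebra with basis $e_0,\ldots,e_{n-1}$ and structure constants $\varepsilon^{m_i+m_j-m_h}c_{ij}^h$. If $\varepsilon\ne0$, the map $e_h\mapsto\varepsilon^{m_h}e_h$ is an isomorphism $\A_\varepsilon\to\A$.

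Take any $d$ words and evaluate them in $\A_\varepsilon$ at $\sum_{h\ge1}\tau_he_h$, where $\tau_h\in\F$. For $\varepsilon\ne0$ these values and $e_0$ are linearly dependent. Hence the $d\times(n-1)$ matrix of their coordinates at $e_1,\ldots,e_{n-1}$ has rank less than $d$. Its minors of order $d$ are polynomials in $\varepsilon,\tau_1,\ldots,\tau_{n-1}$, and they vanish identically since $\F$ is infinite. Substituting $\varepsilon=0$ and $\tau_h=t_h$, we find that any $d$ words are linearly dependent in $\G$.
\end{proof}

\begin{definition}
The {\em pivot} of a non-zero vector is the index of its first non-zero coordinate. The pivots of a subspace are the pivots of its non-zero vectors. Their number equals the dimension of the subspace.
\end{definition}

\begin{lemma}\label{lem_coord}
1. If $w$ is a word of length at least $2$, then $w_h\in\F[t_1,\ldots,t_{h-1}]$.

2. If $h$ is a doubling, then $(vw)_h=v_{h-1}w_{h-1}$ for all $v,w\in\G$.

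3. If $h$ is a doubling and $v\in\G$ has pivot $h-1$, then $v^2$ has pivot $h$.
\end{lemma}
\begin{proof}
The coordinate $(vw)_h$ is the sum of $c_{ij}^hv_iw_j$ over the pairs with $m_i+m_j=m_h$, and these pairs satisfy $i,j<h$. Item 1 follows by induction on the length, and Item 2 follows from Lemma \ref{lem_doub}. In Item 3 the vector $v^2$ involves only those $e_r$ for which $m_r\ge2m_{h-1}>m_{h-1}$, so $r\ge h$. Also $(v^2)_h=v_{h-1}^2\ne0$.
\end{proof}

Let $g$ be as in Lemma \ref{lem_chain}. Cut the sequence $1,\ldots,n-1$ before each of the $g$ non-doublings in $\{2,\ldots,n-1\}$. We obtain $g+1$ intervals, which we call {\em blocks}. The first block is $\{1\}$, and in any block all indices but the first are doublings.

We identify a word with its binary tree of brackets. The root has depth $0$, and the {\em height} of a word is the largest depth of a leaf.

\begin{lemma}\label{lem_mono}
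Let $p$ be the first index of a block which contains $p+k$. Put $\K_0=\F(t_1,\ldots,t_{p-1})$ and give $t_{p+i}$ the weight $2^i$ for $0\le i\le k$.

1. If a word $w$ has height at most $k$, then $w_{p+k}$ is a monomial of weight $2^k$ in $t_p,\ldots,t_{p+k}$. All $P_k$ monomials of this weight arise in this way.

2. If $w$ has height greater than $k$, then $w_{p+k}$ is a $\K_0$-multiple of a monomial in $t_p,\ldots,t_{p+k}$ of weight less than $2^k$.
\end{lemma}
\begin{proof}
Apply Item 2 of Lemma \ref{lem_coord} repeatedly, from the root down to depth $k$. Then $w_{p+k}$ becomes a product. It has a factor $t_{p+k-\delta}$ for each leaf of depth $\delta\le k$, and a factor $v_p$ for each subword $v$ of length at least $2$ rooted at depth $k$. The factors of the second kind lie in $\K_0$ by Item 1 of that lemma. If there are $N$ of them, then the sum of $2^{k-\delta}$ over the leaves of depth $\delta\le k$ equals $2^k-N$. Finally, $N=0$ if and only if the height is at most $k$.

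It remains to realize every partition of $2^k$ into powers of two by a tree of height at most $k$, a part $2^i$ corresponding to a leaf of depth $k-i$. We use induction on $k$. The partition with one part corresponds to a single leaf. Otherwise list the parts in non-increasing order. Each part divides both $2^{k-1}$ and the sum of the preceding parts, so some partial sum equals $2^{k-1}$. Thus the partition splits into two partitions of $2^{k-1}$, and we join their trees at a new root.
\end{proof}

The next proposition is the key step. It says that an index which lies far enough inside a block must be a pivot of $\B$.

\begin{proposition}\label{pr_pivot}
Let $k\ge1$ satisfy $P_k>\min\{d-1,(k+1)g\}$. Then in each block all indices, except possibly the first $k$, are pivots of $\B$.
\end{proposition}
\begin{proof}
Let $p$ be the first index of a block which contains $p+k$. By Item 3 of Lemma \ref{lem_coord} it suffices to find a vector of $\B$ whose pivot lies between $p$ and $p+k$.

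Let $\K_0$ be as in Lemma \ref{lem_mono}. Denote by $\B_0$ the $\K_0$-span of all words, and by $\D_0$ the $\K_0$-span of the words of height greater than $k$. Let $\pi$ be the projection onto the coordinates $1,\ldots,p-1$. By Item 1 of Lemma \ref{lem_coord}, $\pi(\D_0)\subseteq\pi(\B_0)$ are subspaces of $\K_0^{p-1}$. We claim that
\begin{equation}\label{eq_codim}
\dim_{\K_0}\pi(\B_0)/\pi(\D_0)\le\min\{d-1,(k+1)g\}.
\end{equation}

The rank of a matrix does not change under field extension. So $\dim_{\K_0}\pi(\B_0)=\dim_\K\pi(\B)\le d-1$ by Lemma \ref{lem_degen}. Next, consider one of the blocks preceding $p$. Suppose that it contains a pivot of $\pi(\B_0)$. Let $j$ be the least one, and let $v\in\B_0$ have pivot $j$. If $j+i$ lies in the same block, then squaring $v$ successively $i$ times gives a vector with pivot $j+i$. For $i\ge k+1$ this vector lies in $\D_0$. Hence the block contains at most $k+1$ pivots of $\pi(\B_0)$ which are not pivots of $\pi(\D_0)$. At most $g$ blocks precede $p$, and \eqref{eq_codim} follows.

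By Lemma \ref{lem_mono} there are $P_k$ words of height at most $k$ whose $(p+k)$-th coordinates are distinct monomials of weight $2^k$. By \eqref{eq_codim} some non-trivial $\K_0$-linear combination $v$ of these words satisfies $\pi(v)=\pi(v')$ with $v'\in\D_0$. In the ring $\K_0[t_p,\ldots,t_{p+k}]$ the polynomial $v_{p+k}$ is non-zero and homogeneous of weight $2^k$, whereas all terms of $v'_{p+k}$ have smaller weight. So the vector $v-v'\in\B$ has zero coordinates at $1,\ldots,p-1$ and a non-zero coordinate at $p+k$, as required.
\end{proof}

\section{Upper bound for the lengths of algebras of a given degree}

\begin{proof}[Proof of Theorem \ref{th_A}]
For $d=n$ the assertion is the inequality $l(\A)\le2^{n-2}$. Let $d<n$, fix a generating set $\SS$, and use the notation of Section 3. Put $\kappa=\kappa(n,d)$. We show that $g\ge(n-d)/\kappa$.

This is clear if $g\ge n-d$. Otherwise $P_\kappa>\min\{d-1,(\kappa+1)g\}$, and Proposition \ref{pr_pivot} applies with $k=\kappa$. The index $1$ is the pivot of $x$, and each of the other $g$ blocks contains at most $\kappa$ indices which are not pivots of $\B$. By Lemma \ref{lem_degen},
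\[n-d\le n-1-\dim_\K\B\le\kappa g.\]

Thus $g\ge q$. The sequence $2^{-i}F_{i+1}$ is non-increasing, so Lemma \ref{lem_chain} gives $l(\SS)\le2^{n-2-q}F_{q+1}$.
\end{proof}

\begin{remark}
The dimensions of the spaces $\L_i(\SS)$ do not change under extension of scalars. So Theorem \ref{th_A} also holds over a finite field, provided that $d$ bounds the degree of $\A$ after extension to the algebraic closure.
\end{remark}

We turn to lower bounds. In both examples below $\F$ is arbitrary, and the products of non-identity basis vectors which are not listed are zero. Both algebras are graded and generated by a set $\SS$ of two elements of grade $1$. Hence $\L_i(\SS)$ is the sum of the components of grade at most $i$, and $l(\SS)$ is the largest grade.

The first example joins a Fibonacci chain to a chain of squares. The two chains come from the two extremal examples of \cite{GK20}.

\begin{example}\label{ex_E}
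Let $2\le d<n$ and $t=n-d+1$. The algebra $\mathcal E_{n,d}$ has the basis $1,e_1,\ldots,e_{n-1}$ and the products
\[e_ie_{i+1}=-e_{i+1}e_i=e_{i+2}\quad(1\le i\le t-2),\qquad e_i^2=e_{i+1}\quad(t\le i\le n-2).\]
Give $e_i$ the grade $F_i$ for $i\le t$ and the grade $2^{i-t}F_t$ for $i\ge t$. The set $\{e_1,e_2\}$ generates the algebra, so
\[l(\mathcal E_{n,d})\ge2^{d-2}F_{n-d+1}.\]
The ideal $\langle e_{t+1},\ldots,e_{n-1}\rangle$ has dimension $d-2$ and contains the square of every element of $\langle e_1,\ldots,e_{n-1}\rangle$. Therefore $\deg\mathcal E_{n,d}\le d$.
\end{example}

The second example has many chains of squares. Consecutive chains are linked by a skew-symmetric product which vanishes on all sufficiently long words in one element.

\begin{example}\label{ex_H}
Let $k,M\ge1$ and $r\ge0$. The algebra $\mathcal H_{k,M,r}$ has a basis consisting of $1$, the vectors $y_j,z_j,u_{j,0},\ldots,u_{j,k}$ for $1\le j\le M$, and the vectors $u_{M,k+1},\ldots,u_{M,k+r}$. Its dimension is $n=1+M(k+3)+r$. The products are
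\begin{align*}
&y_jz_1=u_{j,0},\qquad z_jy_1=-u_{j,0}&&(1\le j\le M),\\
&u_{j,i}^2=u_{j,i+1}&&(\text{whenever }u_{j,i+1}\text{ is defined}),\\
&u_{j,k}y_1=y_{j+1},\qquad u_{j,k}z_1=z_{j+1}&&(1\le j<M).
\end{align*}
\end{example}

\begin{proposition}\label{pr_H}
We have $l(\mathcal H_{k,M,r})\ge2^{n-3M}$ and $\deg\mathcal H_{k,M,r}\le D_k+r$, where $D_k=(k+3)P_{k+1}$.
\end{proposition}
\begin{proof}
The elements $y_1,z_1$ generate the algebra. Giving them grade $1$ defines a grading in which $u_{1,0}$ has grade $2$. If $u_{j,0}$ has grade $a$, then $u_{j+1,0}$ has grade $2^ka+2$. Hence the grade of $u_{M,k+r}$ is at least $2^{1+kM+r}=2^{n-3M}$.

To estimate $\dim\F[x]$ we may assume that the coordinate of $x$ at $1$ is zero. Write $e^*(v)$ for the coordinate of $v$ at a basis vector $e$, and let $W$ be the span of the words of positive length in $x$. For such words $v,w$ we have $y_1^*(vw)=z_1^*(vw)=0$ and
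\begin{align}
\bigl(y_{j+1}^*(vw),\,z_{j+1}^*(vw)\bigr)&=u_{j,k}^*(v)\,\bigl(y_1^*(w),\,z_1^*(w)\bigr),\label{eq_yz}\\
u_{j,0}^*(vw)&=y_j^*(v)z_1^*(w)-z_j^*(v)y_1^*(w).\label{eq_u}
\end{align}
Both right-hand sides vanish unless $w$ has length $1$. By \eqref{eq_yz}, if $v$ has length at least $2$, then $(y_j^*(v),z_j^*(v))$ is a multiple of $(y_1^*(x),z_1^*(x))$ for every $j$. So \eqref{eq_u} vanishes for such $v$ as well. Therefore $x$ and $x^2$ are the only words which can have a non-zero coordinate at some $u_{j,0}$.

Put $\sigma_j=u_{j,0}^*(x^2)$ and $\tau_{j,i}=u_{j,i}^*(x)$. We have $u_{j,i+1}^*(vw)=u_{j,i}^*(v)u_{j,i}^*(w)$ for $i<k$. Induction on $i$ now shows that for every word $w$ and every $i\le k$ there is a polynomial $Q$, {\em independent of $j$}, such that
\[u_{j,i}^*(w)=Q(\sigma_j,\tau_{j,0},\ldots,\tau_{j,i})\qquad(1\le j\le M).\]
Here $Q$ is zero or a monomial of weight $2^i$, where the variables have the weights $1,1,2,\ldots,2^i$. Such a monomial is determined by the exponents $a_0,\ldots,a_i$ of the last $i+1$ variables, subject to $\sum_\nu a_\nu2^{\nu+1}\le2^{i+1}$. So there are $P_{i+1}$ such monomials, and the projection of $W$ onto $\langle u_{1,i},\ldots,u_{M,i}\rangle$ has dimension at most $P_{i+1}\le P_{k+1}$.

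By \eqref{eq_yz}, the projection of a word $vw$ onto the span of all $y_j,z_j$ is either zero or the image of the vector $(u_{j,k}^*(v))_j$ under a linear map depending only on $x$. Allowing for $x$ itself, the projection of $W$ onto this span has dimension at most $1+P_{k+1}$. There remain $r$ coordinates. Thus
\[\dim\F[x]\le1+(k+1)P_{k+1}+(1+P_{k+1})+r\le D_k+r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_B}]
Put $s=n-d$ and $\kappa=\kappa(n,d)$. Since $F_{q+1}\le\varphi^q$, Theorem \ref{th_A} and Example \ref{ex_E} give
\begin{equation}\label{eq_crude}
\frac s\kappa\log_2\frac2\varphi\le\Delta\le s.
\end{equation}
Every $k\ge1$ with $P_k>(k+1)\mu$ satisfies $k\ge\kappa$. So $\kappa$ is bounded in terms of $\mu$, and Lemma \ref{lem_part} gives $\kappa\le(1+o(1))\sqrt{2\log_2\mu}$. This proves the left inequality in \eqref{eq_as}.

For the right inequality let $k$ be the largest integer with $kD_k\le\mu$. By Lemma \ref{lem_part}, $k\sim\sqrt{2\log_2\mu}$, and we may assume that $k\ge2$. Put
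\[M=\left\lceil\frac{s+D_k}{k+3}\right\rceil,\qquad r=n-1-M(k+3).\]
Then $r\le d-1-D_k$ and $r\ge d-D_k-(k+3)\ge d-2D_k\ge0$. By Proposition \ref{pr_H} the algebra $\mathcal H_{k,M,r}$ has dimension $n$, degree at most $d$ and length at least $2^{n-3M}$. Since $D_k\le s/k$, we get
\[\Delta\le3M-2\le\frac{3(s+D_k)}{k+3}+1\le\frac{3s}k+1.\]
As $s/k\ge\mu/k\to\infty$, this completes the proof of \eqref{eq_as}.

The first assertion of the theorem follows from \eqref{eq_as} for large $\mu$, and from \eqref{eq_crude} for the remaining values of $\mu$.
\end{proof}

\section{Basic properties of power-associative algebras and their length}

From now on $\F$ is any field. We use only the following consequence of power-associativity.

\begin{definition}
We say that $\A$ is {\em power-spanned} if, for every $x\in\A$, every subspace $U\subseteq\A$ with $1\in U$ and $xU+Ux\subseteq U$ contains $\F[x]$.
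\end{definition}

Power-associative algebras are power-spanned, since $\F[x]$ is spanned by $1$, $x$, $xx$, $x(xx),\ldots$ Algebras of degree at most $3$ are power-spanned too. Indeed, either $\langle1,x\rangle$ is a subalgebra, or $1,x,x^2$ are linearly independent, and in both cases $\F[x]=\langle1,x,x^2\rangle$.

Fix a generating set of $\A$ and a basis as in Lemma \ref{lem_basis}. Put $\V_j=\langle e_0,\ldots,e_j\rangle$.

\begin{lemma}\label{lem_close}
Let $\A$ be power-spanned, $j<n-1$ and $1\le b\le m_j$. If $\V_j\subseteq\L_b+\F[x]$ for some $x\in\L_b$, then $m_{j+1}\le m_j+b$.
\end{lemma}
\begin{proof}
Suppose that $m_{j+1}>m_j+b$. Then $\V_j=\L_{m_j}=\L_{m_j+b}$, and so $\L_b\V_j+\V_j\L_b\subseteq\V_j$. In particular $\V_j$ is invariant under both multiplications by $x$, and hence it contains $\F[x]$. Thus $\V_j=\L_b+\F[x]$, and
\[\V_j\V_j\subseteq\L_b\V_j+\V_j\L_b+\F[x]\subseteq\V_j.\]
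So $\V_j$ is a proper subalgebra containing the generating set, a contradiction.
\end{proof}

The next proposition shows that a doubling is always followed by short steps.

\begin{proposition}\label{pr_after}
Let $\A$ be power-spanned and let $h+1$ be a doubling. Put $a=m_{h-1}$ and $b=m_h$. Then the following statements hold whenever the terms in them exist.

1. $m_{h+2}\le3b$.

2. Either $m_{h+3}\le3b+a$, or $m_{h+3}=4b$ and $m_{h+4}\le5b$.
\end{proposition}
\begin{proof}
Put $u=e_h$. By Lemma \ref{lem_doub} we have $a<b$, $e_{h+1}=u^2$,
\[\L_{2b-1}=\L_b=\V_h,\qquad\L_{2b}=\V_{h+1}=\L_b+\F u^2.\]
Lemma \ref{lem_close} with $j=h+1$ and $x=u$ gives Item 1.

Put $c=m_{h+2}$, so that $2b<c\le3b$. By Lemma \ref{lem_basis}, $e_{h+2}$ equals $u^2e_i$ or $e_iu^2$ for some $1\le i\le h$, and $c=2b+m_i$. Passing to the opposite algebra if necessary, assume that $e_{h+2}=u^2e_i$.

We first prove that
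\begin{equation}\label{eq_step}
m_{h+3}\le c+b.
\end{equation}
Suppose not. Then $\L_{3b}=\V_{h+2}$. If $u^2u\notin\L_{2b}$, put $x=u$. Otherwise $i<h$, and we put $x=u+e_i$. In the latter case
\[x^2-u^2=ue_i+e_iu+e_i^2\in\L_{a+b}\subseteq\L_{2b-1}=\L_b,\]
and therefore $x^2x\equiv u^2u+u^2e_i\equiv e_{h+2}$ modulo $\L_{2b}$. In both cases
\[x\in\L_b,\qquad x^2-u^2\in\L_b,\qquad x^2x\in\L_{3b}\setminus\L_{2b}.\]
Hence $\V_{h+2}=\L_b+\F x^2+\F x^2x$. Lemma \ref{lem_close} with $j=h+2$ now gives \eqref{eq_step}, contrary to our assumption.

To prove Item 2, suppose that $m_{h+3}>3b+a$. By \eqref{eq_step} we have $m_i>a$. So $i=h$, $c=3b$, $e_{h+2}=u^2u$ and $m_{h+3}\le4b$. Write $e_{h+3}$ as a product of two earlier basis vectors, as in Lemma \ref{lem_basis}. Since $m_{h+3}>3b+a$, both factors are among $u$, $u^2$, $u^2u$. Thus $e_{h+3}\in\F[u]$ and $m_{h+3}$ is a multiple of $b$, which means that $m_{h+3}=4b$. Now $\V_{h+3}\subseteq\L_b+\F[u]$, and Lemma \ref{lem_close} gives $m_{h+4}\le5b$.
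\end{proof}

\section{Upper bound for the lengths of power-associative algebras}

\begin{theorem}\label{th_ps}
If $\A$ is a power-spanned algebra of dimension $n\ge5$, then $l(\A)\le2F_{n-2}$.
\end{theorem}
\begin{proof}
Fix a generating set $\SS$. Suppose first that $m_2\ne1$, so that $\A=\F[e_1]$. If $\L_{i+1}=\L_i$, then $\L_i$ is invariant under both multiplications by $e_1$, and hence $\L_i=\A$. So the spaces $\L_i$ increase strictly until they reach $\A$, and $l(\SS)\le n-1\le2F_{n-2}$.

Now let $m_2=1$. Call an index $h\ge2$ {\em regular} if
\[m_h\le F_h\qquad\text{and}\qquad m_{h-1}+m_h\le F_{h+1}.\]
The index $2$ is regular. Let $h$ be the largest regular index. If $h=n-1$, then $l(\SS)\le F_{n-1}\le2F_{n-2}$. Otherwise $h+1$ is a doubling, since a non-doubling which follows a regular index is regular. Put $a=m_{h-1}$, $b=m_h$, $\beta=F_h$ and $\gamma=F_{h+1}$. Then
\[b\le\beta,\qquad a+b\le\gamma,\qquad3\beta\le2\gamma,\]
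\[F_{h+3}=\beta+2\gamma,\qquad F_{h+4}=2\beta+3\gamma,\qquad F_{h+5}=3\beta+5\gamma.\]
We apply Proposition \ref{pr_after} and consider three cases.

1. If $h+1=n-1$, then $l(\SS)=2b\le2F_h=2F_{n-2}$.

2. If $h+2=n-1$, then $l(\SS)\le3b\le2\gamma=2F_{n-2}$.

3. Let $h+3\le n-1$. If $m_{h+3}\le3b+a$, then
\[m_{h+3}\le2\beta+\gamma\le F_{h+3},\qquad m_{h+2}+m_{h+3}\le6b+a\le5\beta+\gamma\le F_{h+4}.\]
So $h+3$ is regular, which contradicts the choice of $h$. Therefore $m_{h+3}=4b$. If $h+4\le n-1$, then
\[m_{h+4}\le5\beta\le F_{h+4},\qquad m_{h+3}+m_{h+4}\le9\beta\le F_{h+5},\]
and $h+4$ is regular, again a contradiction. Hence $h+3=n-1$ and $l(\SS)=4b\le\beta+2\gamma=F_{n-1}\le2F_{n-2}$.
\end{proof}

Theorem \ref{th_ps} gives the inequality in Theorem \ref{th_C}. The following example shows that it is attained, and completes the proof of that theorem.

\begin{example}
Consider the algebra $\mathcal E_{n,3}$ of Example \ref{ex_E}, with $n\ge5$. If $x=\sum_{i\ge1}\xi_ie_i$, then $x^2=\xi_{n-2}^2e_{n-1}$, and $e_{n-1}$ annihilates all of $e_1,\ldots,e_{n-1}$ on both sides. So for every $\alpha\in\F$ the algebra $\F[\alpha+x]=\langle1,x,x^2\rangle$ is a quotient of $\F[T]/(T^3)$. Thus $\mathcal E_{n,3}$ is power-associative and has degree $3$. Its length is at least $2F_{n-2}$, and hence equals $2F_{n-2}$.
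\end{example}

The condition $n\ge5$ is needed for power-associative algebras, since $\F[T]/(T^4)$ has length $3>2F_2$.

\begin{remark}
Over an infinite field, Theorems \ref{th_A} and \ref{th_C} and the examples above show that $\Lambda(n,d)=2^{d-2}F_{n-d+1}$ for $d=2,3,n-1$. The same formula holds for $d=n$ by Theorem \ref{th_GK}. However, it is false in general. By Proposition \ref{pr_H} the algebras $\mathcal H_{7,M,0}$ have bounded degree, dimension $10M+1$ and length at least $2^{7M+1}$, while $2^7>\varphi^{10}$.
\end{remark}

\end{document}
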